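# A short proof of Bellaïche's uniform density theorem for modular forms modulo $p$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p$ be an odd prime. Bellaïche proved that, outside a canonical subspace of infinite codimension, a modular form modulo $p$ has nonzero coefficients at a set of primes whose density is bounded below independently of the form. His proof extends Pink's Lie theory to generalized matrix algebras and studies the resulting Lie algebras case by case. We replace all of this by one elementary lemma on finite $p$-groups, and obtain the same exceptional subspace and the same constant. The proof also gives a uniform bound outside a smaller, Hecke-stable subspace.

## 1. The theorem

Fix an odd prime $p$, a finite field $\mathbb F$ of characteristic $p$, a level $N$ and a weight $k\in\mathbb Z/(p-1)\mathbb Z$. Let $M\subset\mathbb F[[q]]$ be the span of the reductions of the integral modular forms on $\Gamma_0(N)$ of all weights congruent to $k$. Powers of $p$ in the level do not change $M$ (Serre, Katz; cf. [BS, §3.3]), so we take $p\nmid N$. Put
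$$\mathcal F=\{f\in M:\ a_m(f)=0\text{ whenever }(m,Np)>1\}.$$
We assume $\mathcal F\ne0$, as is implicit in [B]. For $f\in\mathcal F$, let $\delta(f)$ be the density of the set of primes $\ell$ with $a_\ell(f)\neq0$.

Let $A$ be the closed subalgebra of $\operatorname{End}_{\mathbb F}(\mathcal F)$ generated by the $T_\ell$ with $\ell\nmid Np$. Let $\Pi$ be the Galois group of the maximal extension of $\mathbb Q$ unramified outside $Np\infty$. Let $c\in\Pi$ be a complex conjugation, let $\omega$ be the mod $p$ cyclotomic character, and put $d=\omega^{k-1}$.

### Background on the Hecke algebra

We use three published facts. Bellaïche's proof uses the same three, and none of them depends on [B].

**(H1)** The ring $A$ is a finite product of complete noetherian local rings $A_{\mathfrak m}$ with finite residue fields, each with its adic topology. Accordingly $\mathcal F=\bigoplus\mathcal F_{\mathfrak m}$. (See [J] for the finiteness of the product and [Ch, BK, D] for noetherianity.)

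**(H2)** There is a continuous map $t:\Pi\to A$ with $t(\mathrm{Frob}_\ell)=T_\ell$, $t(1)=2$, $t(c)=0$ and
$$t(gh)=t(hg),\qquad t(gh)+d(h)\,t(gh^{-1})=t(g)\,t(h).$$
It is obtained by gluing Deligne's representations [BS, §3]. Modulo any prime ideal $\mathfrak p$, the maps $t$ and $d$ are the trace and determinant of a semisimple two-dimensional representation $\rho_{\mathfrak p}$ of $\Pi$ over an algebraic closure of $\operatorname{Frac}(A/\mathfrak p)$ [Ch, Theorem 2.12]. For maximal $\mathfrak m$, the $\rho_{\mathfrak m}$ are the usual residual representations.

**(H3)** If $p\ge5$, every $A_{\mathfrak m}$ has Krull dimension at least $2$ [BK, D]. If $p=3$, this holds when $\rho_{\mathfrak m}$ is a twist of $1\oplus\omega$, and such an $\mathfrak m$ exists [Me].

The appendix matches the conventions of these references with ours.

### Statement

Let $\Gamma=\bigcap_{\mathfrak m}\ker\rho_{\mathfrak m}$ and $n=[\Pi:\Gamma]$. Thus $n$ is at most the product of the orders of the residual images. For $x\in\Gamma$ we have $d(x)=1$, and $t(x)-2$ lies in the Jacobson radical of $A$.

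For $f\in\mathcal F$ define
$$a_f(g)=a_1\big(t(g)f\big)\qquad(g\in\Pi).$$
This is a locally constant class function with $a_f(\mathrm{Frob}_\ell)=a_\ell(f)$. By Chebotarev's theorem, $\delta(f)$ is the Haar measure of $\{g:a_f(g)\ne0\}$.

For $\sigma\in\Pi$ put
$$\mathcal F^\sigma=\{f\in\mathcal F:\ a_f(\sigma xy)=a_f(\sigma yx)\text{ for all }x,y\in\Gamma\}.$$
Let $\Sigma$ be the set of $\sigma\in\Pi$ such that $t(\sigma)=0$ and $-d(\sigma)$ is a square in $A$. It contains $c$. Define
$$\mathcal F_{\rm spe}=\bigcap_{\sigma\in\Sigma}\mathcal F^\sigma,\qquad \mathcal F_{\rm ab}=\bigcap_{\sigma\in\Pi}\mathcal F^\sigma\ \subset\ \mathcal F_{\rm spe}.$$

The space $\mathcal F_{\rm spe}$ is exactly Bellaïche's space of *special forms*. He defines that space as the annihilator of the sets $\operatorname{tr}(\sigma[L,L])$, $\sigma\in\Sigma$, under the pairing $a_1(Tf)$ [B, §§8.1, 10.4]. Here $L$ is the closed additive span of the trace-free parts of the images of the elements of $\Gamma$. The bracket of the trace-free parts of $x$ and $y$ is $xy-yx$, so the two definitions agree.

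The space $\mathcal F_{\rm ab}$ consists of the $f$ for which $a_f$ factors through $\Pi/\overline{[\Gamma,\Gamma]}$. It is Hecke-stable, by the identity in (H2).

> **Theorem 1.**
>
> **(a)** If $f\in\mathcal F\smallsetminus\mathcal F_{\rm spe}$, then $\displaystyle\delta(f)\ge\frac{p-1}{pn}$.
>
> **(b)** The subspace $\mathcal F_{\rm spe}$ has infinite codimension in $\mathcal F$. More precisely, $\mathcal F_{\rm spe}\cap\mathcal F_{\mathfrak m}$ has infinite codimension in $\mathcal F_{\mathfrak m}$ whenever $\dim A_{\mathfrak m}\ge2$, and so for every $\mathfrak m$ in (H3).
>
> **(c)** If $f\in\mathcal F\smallsetminus\mathcal F_{\rm ab}$, then $\displaystyle\delta(f)\ge\frac{(p-1)^2}{p^2n}$.

There are only finitely many $k$, so these give positive lower bounds depending only on $N$ and $p$.

### What was known and what is new

Parts (a) and (b) are Bellaïche's main theorem [B, Theorem II], with the bound he proves in [B, §10.6], together with its refinement [B, Theorem III]. His is the only earlier proof I know. Later work develops the description of images [CLM] or studies densities for $p=2$ [CMM].

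Bellaïche realizes $t$ in a generalized matrix algebra and extends Pink's Lie theory [P] to such algebras. He then transports Haar measure to a derived Lie algebra and linearizes the trace by a measure-preserving change of variables. For (b), he analyses the Lie algebra separately for each type of residual image.

The proof below uses none of these steps. Its new ingredient is Lemma 2. That lemma produces a single commutator $z$ such that $i\mapsto a_f(gz^i)$ is an arithmetic progression for every $g$ in a given coset of $\Gamma$. The density bounds then follow by counting. Part (c) is also new, as far as I know, and §5 shows that it covers forms that (a) does not.

Three ideas are taken from [B]: the function $a_f$, the use of a trace-zero coset, and the use of class field theory on a quotient domain of $A$. That commutators behave additively is in the spirit of [P], and of work on Wilson's functional equation on nilpotent groups [S]. No result of [B], [P] or [S] is used. We neither need nor reprove Bellaïche's classification of Lie algebras or his case-by-case description of special forms.

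## 2. A lemma on $p$-groups

> **Lemma 2.** Let $S$ be an $\mathbb F$-algebra spanned by a finite nonabelian $p$-group $P\subset S^\times$. Suppose that $v+v^{-1}$ is central in $S$ for every $v\in P$. Then there are a central element $z\ne1$ of $P$ and a homomorphism $h:P\to(S,+)$ with $h(z)=0$ such that
> $$wz-w=(z-1)+h(w)\qquad\text{for all }w\in P.$$

*Proof.* Since $P$ is nilpotent and nonabelian, we can choose a noncentral $y\in P$ whose image in $P/Z(P)$ is central. The commutators $z_w=wyw^{-1}y^{-1}$ are then central in $P$, hence in $S$, and $w\mapsto z_w$ is a homomorphism.

We claim that
$$(z_w-1)\,y=(z_w-1)\,w=z_w-1. \tag{1}$$
Write $\zeta=z_w$, and let $v$ be $y$ or $w$. In either case $v$ is conjugate to both $\zeta v$ and $\zeta^{-1}v$. Since $v+v^{-1}$ is central,
$$v+v^{-1}=\zeta v+\zeta^{-1}v^{-1}=\zeta^{-1}v+\zeta v^{-1}.$$
These equations rearrange to
$$(\zeta-1)\,\zeta v^2=\zeta-1,\qquad(\zeta-1)\,\zeta^{-1}v^2=\zeta-1.$$
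Applying one after the other gives $(\zeta-1)v^4=\zeta-1$. As $v$ has odd order, it is a power of $v^4$. This proves (1).

Put $D(w)=wy-yw$. By (1),
$$D(w)=(z_w-1)\,yw=z_w-1.$$
So for each $x\in P$, the element $D(x)$ is central and is unchanged by multiplication by $y^{\pm1}$. Hence $D(x)z_w=D(x)\,wyw^{-1}y^{-1}=D(x)$, and
$$D(xw)=z_xz_w-1=D(x)z_w+D(w)=D(x)+D(w).$$
On the other hand, the definition of $D$ gives the Leibniz rule $D(xw)=D(x)w+xD(w)$. Comparing the two expressions,
$$D(x)\,w=D(x)+(1-x)D(w).$$
Choose $x$ not commuting with $y$, and take $z=z_x$ and $h(w)=(1-x)D(w)$. Then $h$ is a homomorphism because $D$ is, and $h(z)=0$ because $z$ commutes with $y$. ∎

## 3. The density bounds: proof of (a) and (c)

Extend $t$ and $a_f$ linearly to the group algebra $\mathbb F[\Pi]$. By (H2),
$$t\big(u(x+x^{-1})v\big)=t(x)\,t(uv)\qquad(x\in\Gamma,\ \ u,v\in\mathbb F[\Pi]). \tag{2}$$

Suppose $f\notin\mathcal F^\sigma$. We show that $a_f$ is nonzero on a proportion at least $(1-1/p)^2$ of the coset $\sigma\Gamma$, and at least $1-1/p$ if $t(\sigma)=0$. The coset has measure $1/n$, so this proves (c) and (a).

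**Reduction to a finite $p$-group.** Consider the linear form $\lambda(u)=a_f(\sigma u)$ on $\mathbb F[\Gamma]$ and the two-sided ideal
$$J=\{r\in\mathbb F[\Gamma]:\ \lambda(urv)=0\text{ for all }u,v\in\Gamma\}.$$
Let $S=\mathbb F[\Gamma]/J$, and let $P$ be the image of $\Gamma$ in $S^\times$. The form $\lambda$ descends to $S$. We check the hypotheses of Lemma 2.

* $P$ is finite, because $a_f$ is locally constant.
* $P$ is nonabelian, because $\lambda(xy)\neq\lambda(yx)$ for some $x,y\in\Gamma$.
* For $x,y\in\Gamma$, identity (2) gives $(x+x^{-1})y-y(x+x^{-1})\in J$. So $x+x^{-1}$ is central in $S$.
* For $x\in\Gamma$, choose $j$ with $(t(x)-2)^jf=0$. By (2), $(x+x^{-1}-2)^j\in J$. So $(x-1)^2=x(x+x^{-1}-2)$ is nilpotent in $S$, and $x$ has $p$-power order in $P$.

Haar measure on $\Gamma$ projects to the uniform measure on $P$. It therefore suffices to count the $w\in P$ with $\lambda(w)\ne0$.

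**Counting.** Take $z$ and $h$ from Lemma 2, and put
$$\varphi(w)=\lambda(wz)-\lambda(w)=\lambda(z-1)+\lambda(h(w)).$$
The function $\varphi$ is not identically zero. Otherwise $\lambda(u(z-1)v)=\varphi(uv)=0$ for all $u,v\in P$, and so $z=1$ by the definition of $J$.

Since $h(z)=0$, we have $\varphi(wz)=\varphi(w)$. Therefore
$$\lambda(wz^i)=\lambda(w)+i\,\varphi(w)\qquad(i\in\mathbb Z). \tag{3}$$
If $\varphi(w)\ne0$, the right side vanishes for at most one class of $i$ modulo $p$. So $\lambda$ is nonzero on a proportion at least $1-1/p$ of every coset $w\langle z\rangle$ on which $\varphi\neq0$.

Now $\varphi$ is a constant plus a homomorphism. Either it is a nonzero constant, or its zeros lie in one coset of a subgroup of index at least $p$. In both cases $\varphi\ne0$ on a proportion at least $1-1/p$ of $P$. This proves (c).

Suppose in addition that $t(\sigma)=0$. Then (2) gives $\lambda(w^{-1})=-\lambda(w)$, so
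$$\varphi(w^{-1})=\varphi(w^{-1}z^{-1})=\lambda(w^{-1})-\lambda(w^{-1}z^{-1})=-\lambda(w)+\lambda(wz)=\varphi(w).$$
This says that $-\lambda(h(w))=\lambda(h(w))$. As $p$ is odd, $\lambda\circ h=0$. Hence $\varphi$ is a nonzero constant, and (a) follows from (3). ∎

## 4. Infinite codimension: proof of (b)

Suppose $\dim A_{\mathfrak m}\ge2$, and choose a quotient domain $B=A/\mathfrak p$ of $A_{\mathfrak m}$ with $\dim B\ge2$. Write $\rho=\rho_{\mathfrak p}$, and let $\tau:\Pi\to B$ be its trace, the reduction of $t$.

> **Lemma 3.** The restriction of $\rho$ to $\Gamma$ is irreducible.

*Proof.* Since $\rho$ is semisimple, $\rho(\Pi)$ spans the algebra of all matrices, of diagonal matrices, or of scalars. The trace form is nondegenerate on each of these. So
$$\ker\rho=\{x:\ \tau(gx)=\tau(g)\text{ for all }g\in\Pi\}$$
is closed, and $G=\Pi/\ker\rho$ is a profinite group on which $\tau$ is continuous.

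Suppose that $\rho|_\Gamma$ is reducible. By Clifford's theorem it is $\chi\oplus\chi^{-1}$ for some character $\chi$. Let $H$ be the image of $\Gamma$ in $G$, an open subgroup.

*Step 1: some $\gamma\in H$ topologically generates an open subgroup of $G$.*

If $\chi=\chi^{-1}$, then $G$ is finite and we take $\gamma=1$. Otherwise $\Pi$ permutes the two eigenlines of $\Gamma$. Their stabilizer $\Pi_E\supset\Gamma$ corresponds to a field $E$ of degree at most $2$ over $\mathbb Q$. The group $\rho(\Pi_E)$ is diagonal, hence abelian. Elements outside $\Pi_E$ swap the two lines, so they act on $H$ by inversion.

Put $R=\prod_{\ell\mid Np}\mathbb Z_\ell$. By class field theory, the Artin map $(\mathcal O_E\otimes R)^\times\to\Pi_E^{\rm ab}$ is $\operatorname{Gal}(E/\mathbb Q)$-equivariant and has finite cokernel. Precompose it with $a\mapsto\exp(ea)$, for a sufficiently divisible positive integer $e$, and project to $G$. This gives a continuous equivariant homomorphism
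$$\alpha:\mathcal O_E\otimes R\to H$$
with open image.

Note that $\mathbb Z$ is dense in $R$. If $E=\mathbb Q$, take $\gamma=\alpha(1)$. If $E$ is quadratic, write $\mathcal O_E=\mathbb Z\oplus\mathbb Z\beta$. Equivariance gives $\alpha(a)=\alpha(a)^{-1}$ for $a\in R$, so $\alpha$ kills $2R$. Thus $\alpha(R\beta)$ is open, and we take $\gamma=\alpha(\beta)$.

*Step 2: this contradicts $\dim B\ge2$.*

The element $\tau(\gamma)-2$ lies in the maximal ideal of $B$. By Krull's principal ideal theorem, it lies in a nonmaximal prime $\mathfrak q$. The recurrence
$$\tau(g^{j+1})=\tau(g)\tau(g^j)-d(g)\tau(g^{j-1})$$
shows that $\tau\equiv2\pmod{\mathfrak q}$ on the powers of $\gamma$. By continuity the same holds on an open subgroup of $G$. Hence there is an $r\ge1$ with $\tau(g^r)\equiv2\pmod{\mathfrak q}$ for all $g\in G$.

By the same recurrence, $\tau(g^r)$ is a monic polynomial of degree $r$ in $\tau(g)$, with coefficients in $\mathbb F_p$ that depend only on $d(g)$. So the $\tau(g)$ take finitely many values in the domain $B/\mathfrak q$, all algebraic over $\mathbb F$. These values generate a dense subalgebra. Thus $B/\mathfrak q$ is finite and $\mathfrak q$ is maximal, a contradiction. ∎

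**Proof of (b).** Let $\sigma\in\Pi$ be any element such that $\rho(\sigma)$ is not scalar. Put
$$V=\operatorname{span}_{\mathbb F}\{t(\sigma(xy-yx)):\ x,y\in\Gamma\}\subset A,$$
so that $\mathcal F^\sigma$ is the annihilator of $V$. For $w\in\Gamma$, identity (2) gives
$$t(w)\,t(\sigma(xy-yx))=t(\sigma(x'y-yx')),\qquad\text{where }x'=wx+w^{-1}x.$$
So $V$ is stable under multiplication by $t(w)$.

By Lemma 3 and Burnside's theorem, $\rho(\Gamma)$ spans the full matrix algebra. Since the trace form is nondegenerate, this has two consequences.

* Choose $x\in\Gamma$ with $\rho(\sigma x)\ne\rho(x\sigma)$. Then some $y\in\Gamma$ has $\tau(\sigma xy)\ne\tau(x\sigma y)=\tau(\sigma yx)$. So the image of $V$ in $B$ contains an element $b\neq0$.
* As $\rho(x)\ne1$, some $y'\in\Gamma$ has $\tau(xy')\ne\tau(y')$. So for some $w\in\Gamma$, the element $s=\tau(w)-2$ of the maximal ideal of $B$ is nonzero.

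The image of $V$ in the domain $B$ therefore contains the distinct elements $b,bs,bs^2,\dots$. Hence the image $V_{\mathfrak m}$ of $V$ in $A_{\mathfrak m}$ is infinite-dimensional.

A nonzero $T\in A_{\mathfrak m}$ defines a nonzero linear form $f\mapsto a_1(Tf)$ on $\mathcal F_{\mathfrak m}$, because $a_m(Tf)=a_1(TT_mf)$ for $(m,Np)=1$. So $V_{\mathfrak m}$ embeds in the dual of $\mathcal F_{\mathfrak m}/(\mathcal F^\sigma\cap\mathcal F_{\mathfrak m})$, and this quotient is infinite-dimensional.

Now take $\sigma=c$. The matrix $\rho(c)$ has eigenvalues $1$ and $-1$, so it is not scalar. Since $\mathcal F_{\rm spe}\subset\mathcal F^c$, the second assertion of (b) follows. The first follows because (H3) supplies at least one suitable $\mathfrak m$. ∎

This completes the proof of Theorem 1.

## 5. An example

Take $p=3$, $N=1$ and $\mathbb F=\mathbb F_3$. The space $\mathcal F$ has basis $\{\Delta^m:3\nmid m\}$, and the only residual representation is $1\oplus\omega$ (see [Me]). So $n=2$.

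Write $\mathcal F=\mathcal F_1\oplus\mathcal F_2$ according to the class of $m$ modulo $3$. Since $\Delta=q\prod(1-q^{3j})^8$, forms in $\mathcal F_i$ involve only exponents congruent to $i$ modulo $3$. Thus $a_f$ vanishes on $c\Gamma$ for $f\in\mathcal F_1$, and on $\Gamma$ for $f\in\mathcal F_2$. As $\Sigma\subset c\Gamma$, every form in $\mathcal F_1$ is special.

*The bound in (a) is attained.* By (b), some $f\in\mathcal F_2$ is not special. By (3), $a_f$ takes each value in $\mathbb F_3$ equally often on $c\Gamma$. Hence $\delta(f)=1/3=(p-1)/(pn)$.

*Part (c) covers forms that (a) does not.* By Lemma 3 we can choose $\sigma\in\Gamma$ with $\rho(\sigma)$ not scalar. By §4, $\mathcal F^\sigma$ has infinite codimension, and it contains $\mathcal F_2+\mathcal F_{\rm ab}$. So $\mathcal F_{\rm ab}\cap\mathcal F_1$ has infinite codimension in $\mathcal F_1$. Every form of $\mathcal F_1$ outside this subspace is special, yet has $\delta(f)\ge2/9$ by (c).

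## Appendix. Conventions in (H3)

Fact (H3) is quoted in this form in [B, §10.1]. For completeness, we explain how it follows from the statements in the references.

If a prime $\ell$ divides $N$ exactly once, the eigenvalues of $U_\ell$ in characteristic zero divide powers of $\ell$. Then $U_\ell$ is injective on $M$, and $\mathcal F=0$. So $\mathcal F\ne0$ forces $\ell^2\mid N$ for every $\ell\mid N$. In that case, deleting the coefficients of index not prime to $Np$ is a Hecke-equivariant projection $M\to\mathcal F$ that preserves $a_1$.

For $p\ge5$, the papers [BK, D] do not restrict to the subspace $\mathcal F$. Suppose an element $T$ of the Hecke algebra of $M$ kills $\mathcal F$. Then $a_m(Tf)=a_1(TT_mf)=0$ for all $f\in M$ and $m\ge1$, so $T$ maps $M$ to the constants. The ideal of such $T$ is finitely generated and is killed by an ideal of finite index, so it is finite. Dividing by it does not affect the dimension bound.

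For $p=3$, [Me] shows that the level one algebra is $\mathbb F[[X,Y]]$. Suppose $\rho_{\mathfrak m}=\psi\otimes(1\oplus\omega)$. Then $\psi^2=1$, we may take $\psi$ unramified at $3$, and the square of its conductor divides $N$ [Ca]. Twist level one forms by $\psi$ and project them to $\mathcal F$. This gives a map $A_{\mathfrak m}\to\mathbb F[[X,Y]]$ with $T_\ell\mapsto\psi(\ell)T_\ell$, which is surjective by Chebotarev's theorem. The same construction with $\psi=1$ shows that such an $\mathfrak m$ exists.
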